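# A sharp filling inequality and a short proof of the uniqueness of tangent cones for two-dimensional almost minimizing currents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that an integral 1-cycle of length $2\pi\theta$ in the unit sphere of $\mathbb R^N$ has filling area at most $\pi(\theta^2+q(q+1))/(2q+1)$, for every integer $q\ge0$. The proof combines Parseval's identity with the fact that $(k-q)(k-q-1)\ge0$ for integers $k$. The inequality is sharp and contains White's epiperimetric inequality, with no assumption of closeness to a cone. From it we obtain a short proof of the theorem of De Lellis, Spadaro and Spolaor that two-dimensional almost minimizing currents have unique tangent cones. The proof includes the structure of the cone, the rates of convergence and the local decomposition.

## 1. Introduction

Let $T$ be a two-dimensional integer rectifiable current in $\mathbb R^N$, $N\ge2$. Balls $B_r(x)$ are open, and $B_r=B_r(0)$. We write $T_{x,r}$ for the image of $T$ under $y\mapsto(y-x)/r$. Mass is denoted by $\mathbf M$, and
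$$\mathcal F(X)=\inf\{\mathbf M(G)+\mathbf M(W):\ X=G+\partial W,\ \ G,W\text{ integer rectifiable}\}.$$

Following [DSS], $T$ is *almost minimizing at* $x\notin\operatorname{spt}\partial T$ if there are $\Lambda,\alpha,r_0>0$ such that
$$\|T\|(B_r(x))\le\|T+\partial W\|(B_r(x))+\Lambda r^{2+\alpha}\tag{1}$$
for all $0<r<r_0$ and all integral 3-currents $W$ supported in $B_r(x)$.

**Theorem 1.** *Let $T$ be almost minimizing at $x\notin\operatorname{spt}\partial T$.*

**(a)** *The density $Q=\lim_{r\downarrow0}\|T\|(B_r(x))/(\pi r^2)$ exists and is a nonnegative integer. As $r\downarrow0$, the currents $T_{x,r}$ converge to an area-minimizing cone without boundary,*
$$S=\sum_{j=1}^J n_j[\![P_j]\!].$$
*Here the $P_j$ are oriented planes through $0$, any two of which meet only at $0$, and the $n_j$ are positive integers with sum $Q$. For each $0<\beta<\min\{\alpha,1/Q\}$ there is $C$ such that, for all small $r$,*
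$$\Big|\frac{\|T\|(B_r(x))}{\pi r^2}-Q\Big|\le Cr^\beta,\qquad \mathcal F\big((T_{x,r}-S)\llcorner B_1\big)\le Cr^{\beta/2}.$$
*(If $Q=0$, then $S=0$ and $1/Q=\infty$.)*

**(b)** *Suppose also that $x\in\operatorname{spt}T$ and that (1) holds with the same constants at all points near $x$. Then $Q\ge1$, and for small $r$ the Hausdorff distance satisfies*
$$\operatorname{dist}_H(B_1\cap\operatorname{spt}T_{x,r},\ B_1\cap\operatorname{spt}S)\le Cr^{\beta/6}.$$
*Moreover, $T\llcorner B_{\bar r}(x)=T^1+\dots+T^J$ for some $\bar r>0$. Each $T^j$ is an almost minimizing integral current with no boundary in $B_{\bar r}(x)$, its unique tangent cone at $x$ is $n_j[\![P_j]\!]$, and $\operatorname{spt}T^i\cap\operatorname{spt}T^j=\{x\}$ for $i\ne j$.*

Apart from the explicit exponents, this theorem is due to De Lellis, Spadaro and Spolaor. Part (a) contains their main theorem [DSS, Theorem 0.2], and the two parts together give its refined form [DSS, Theorem 3.1]. The local uniformity of the constants in (b) is implicit in [DSS]. It cannot be dropped, as Remark 3 in Section 6 shows.

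### Previous proofs

White [W] proved uniqueness for area-minimizing currents, using an epiperimetric inequality in the sense of Reifenberg [R]. Chang [C] treated minimizers in Riemannian manifolds, and Pumberger and Rivière [PR] treated semicalibrated cycles. Other methods apply under further hypotheses, such as positivity with respect to an almost complex structure [B] or a tangent cone of multiplicity one [ESV].

The simplest proof of Theorem 1 known to me is that of [DSS]. The later boundary versions [HM, DNS] build on the same construction. It starts from the classification of two-dimensional minimizing cones (see [M]) and has three stages.

1. A cycle close to the cross-section of such a cone is split into curves. Each curve is moved to a cylinder over an optimal plane and approximated by a multivalued Lipschitz graph. The graph is reparametrized over a second optimal plane, to control its linear Fourier mode. It is then extended harmonically, and the approximation errors are filled in.
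2. A compactness argument transfers the resulting inequality to almost minimizers.
3. A monotonicity formula with remainder and a homotopy give convergence.

### What is new

For an integral 1-cycle $Z$, let
$$\operatorname{Fill}(Z)=\inf\{\mathbf M(H):\ H\text{ an integral 2-current},\ \partial H=Z\}.$$
We replace the first two stages, and the appeal to the classification, by the following statement.

**Theorem 2.** *Let $Z$ be an integral 1-cycle supported in $\partial B_1\subset\mathbb R^N$. Write $\mathbf M(Z)=2\pi\theta$ and $\operatorname{Fill}(Z)=\pi u$. Then $u\le\theta$, and*
$$(2q+1)\,u\le\theta^2+q(q+1)\qquad\text{for every integer }q\ge0.\tag{2}$$
*If $u=\theta$, then $Z$ is a finite sum of pairwise disjoint oriented great circles with positive integer multiplicities.*

For $q=0$, inequality (2) is the classical isoperimetric inequality. For $q\ge1$ it is, to my knowledge, new.

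The idea is to extend the curve itself harmonically, in its constant-speed parametrization. This needs no reference plane, no graphical approximation and no linearization of area. Since (2) holds for every cycle, it applies directly to the slices of $T$, so no blow-up sequences are needed either. It also gives the integrality of the density and the structure of the cone. In the third stage, one explicit identity, (12) below, yields the limit and both rates of convergence to it.

Several ideas are borrowed. Fourier expansion in a constant-speed parametrization goes back to Hurwitz [H]. Bounding area by the energy of a harmonic extension is classical in the Plateau problem [D]. Splitting slices into curves, integrating a differential inequality for the mass, and estimating a radial projection are as in [W, DSS]. We use no result from these papers.

## 2. Standard facts

Rectifiable currents have integer multiplicities. Apart from $T$, $S$ and their rescalings, all currents have compact support and finite mass.

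We use the area formula, the lower semicontinuity of mass, and the fact that a limit in mass of rectifiable currents in a fixed ball is rectifiable. We also use the four textbook facts below. The superscripts $\parallel$ and $\perp$ denote the components of a vector tangent and normal to the current at the point of integration $y$.

**(F1) Slicing** [S, §28]. Let $X$ be locally integral in $B_R(z)$. For a.e. $\rho<R$, the current $X\llcorner B_\rho(z)$ is integral, and
$$\langle X,z,\rho\rangle:=\partial(X\llcorner B_\rho(z))-(\partial X)\llcorner B_\rho(z)$$
is an integral current supported in $\partial B_\rho(z)$. For $0\le s<r<R$,
$$\int_s^r\mathbf M(\langle X,z,\rho\rangle)\,d\rho=\int_{B_r(z)\setminus B_s(z)}\frac{|(y-z)^\parallel|}{|y-z|}\,d\|X\|(y).$$

**(F2) Cones** [F, 4.1.9, 4.1.11]. Let $X$ be a rectifiable $k$-current, $k\ge1$. Let $\mathsf CX$ be the image of $[\![0,1]\!]\times X$ under $(t,y)\mapsto ty$. Then
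$$\mathbf M(\mathsf CX)\le\frac1{k+1}\int|y^\perp|\,d\|X\|.$$
If $X$ is integral, so is $\mathsf CX$, and $X=\mathsf C\partial X+\partial\mathsf CX$.

**(F3) Boundary rectifiability** [F, 4.2.16]. A rectifiable current whose boundary has finite mass is integral.

**(F4) Structure of 1-cycles** [F, 4.2.25]. An integral 1-cycle $Z$ is a finite or countable sum $\sum_i[\![\gamma_i]\!]$. Here the $\gamma_i$ are nonconstant closed Lipschitz curves in $\operatorname{spt}Z$, and $\sum_i\operatorname{length}(\gamma_i)=\mathbf M(Z)$.

If $Z$ is supported in a closed ball, nearest-point projection shows that $\operatorname{Fill}(Z)$ can be computed with currents supported in that ball. It follows that (1) implies
$$\|T\|(B_r(x))\le\operatorname{Fill}\big(\partial(T\llcorner B_r(x))\big)+\Lambda r^{2+\alpha}\tag{3}$$
whenever $r<r_0$ and $T\llcorner B_r(x)$ is integral. Indeed, let $H$ be a filling supported in $\overline B_r(x)$. By (F2) with vertex $x$, we have $H-T\llcorner B_r(x)=\partial W$ with $W$ integral and supported in $\overline B_r(x)$. Apply (1) to $W$ in $B_{r'}(x)$ and let $r'\downarrow r$.

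## 3. Proof of Theorem 2

**One curve.** Let $\gamma:\mathbb R/2\pi\mathbb Z\to\partial B_1$ be Lipschitz, with constant speed $\sigma$. It need not be simple. Write $\gamma(t)=\sum_{k\in\mathbb Z}c_ke^{ikt}$ with $c_k\in\mathbb C^N$. Since $|\gamma|=1$ and $|\gamma'|=\sigma$ a.e., Parseval's identity gives
$$\sum_k|c_k|^2=1,\qquad\sum_kk^2|c_k|^2=\sigma^2.$$
The harmonic extension $h(\rho e^{it})=\sum_k\rho^{|k|}c_ke^{ikt}$ maps the unit disc $D$ into $\mathbb R^N$. Its area is at most
$$\frac12\int_D|\nabla h|^2=\pi\sum_k|k|\,|c_k|^2.$$

This number also bounds $\operatorname{Fill}([\![\gamma]\!])$, although $h$ need not be Lipschitz up to $\partial D$. To see this, restrict $h$ to the disc of radius $\rho<1$, and join $\gamma_\rho(t)=h(\rho e^{it})$ to $\gamma(t)$ by straight segments. As $\gamma_\rho'$ is a Poisson average of $\gamma'$, we have $|\gamma_\rho'|\le\sigma$. So the added Lipschitz annulus has area at most $2\pi\sigma\sup|\gamma-\gamma_\rho|$, which tends to $0$ as $\rho\uparrow1$.

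Now divide $(0,1)$, up to a null set, into intervals of lengths $|c_k|^2$, $k\in\mathbb Z$. Let $K_\gamma$ be the function equal to $|k|$ on the $k$-th interval. Then $K_\gamma$ takes nonnegative integer values, and
$$\operatorname{Fill}([\![\gamma]\!])\le\pi\int_0^1K_\gamma,\qquad\|K_\gamma\|_{L^2(0,1)}=\sigma.\tag{4}$$

**A general cycle.** Write $Z=\sum_i[\![\gamma_i]\!]$ as in (F4). Parametrize $\gamma_i$ on $\mathbb R/2\pi\mathbb Z$ with constant speed $\sigma_i>0$, so that $\sum_i\sigma_i=\theta$. Put $K_i=K_{\gamma_i}$. Adding almost optimal fillings of the curves in $\overline B_1$, and using (4) and the Cauchy–Schwarz inequality, we get
$$u\le\sum_i\int_0^1K_i\le\sum_i\|K_i\|_{L^2}=\theta.\tag{5}$$

Let $K=\sum_iK_i$. By Minkowski's inequality, $\|K\|_{L^2}\le\theta$. Thus $K$ is finite and integer-valued a.e., so $(K-q)(K-q-1)\ge0$ a.e. Integrating,
$$(2q+1)u\le(2q+1)\int_0^1K\le\int_0^1K^2+q(q+1)\le\theta^2+q(q+1).$$
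This is (2).

**The case $u=\theta$.** Equality in (5) forces each $K_i$ to be constant a.e. Hence each $\sigma_i$ is a positive integer, there are finitely many curves, and
$$\gamma_i(t)=a_i\cos(\sigma_it)+b_i\sin(\sigma_it),\qquad a_i,b_i\in\mathbb R^N.$$
Since $|\gamma_i|\equiv1$, the vectors $a_i,b_i$ are orthonormal. So $\gamma_i$ runs $\sigma_i$ times around an oriented great circle.

This reasoning applies to every representation of $Z$ as in (F4). If two of the circles meet, concatenate the two curves at a common point. This gives another such representation, so the concatenated curve also runs around one oriented great circle. The two circles therefore coincide and have the same orientation. ∎

## 4. Proof of Theorem 1(a)

Take $x=0$, and write $T_r=T_{0,r}$ and $\lambda=\Lambda/\pi$. All radii are less than $\min\{r_0,\operatorname{dist}(0,\operatorname{spt}\partial T)\}$. Constants $C$ are independent of $r$.

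Call $r$ *good* if $Z_r:=\partial(T_r\llcorner B_1)$ is an integral cycle in $\partial B_1$. By (F1), almost every $r$ is good. Define $\mu(r)$ for all $r$, and $\theta(r),u(r)$ for good $r$, by
$$\|T\|(B_r)=\pi r^2\mu(r),\qquad\mathbf M(Z_r)=2\pi\theta(r),\qquad\operatorname{Fill}(Z_r)=\pi u(r).$$
Limits involving $Z_r$, $\theta$ or $u$ are taken along good radii.

Since $T_r\llcorner B_1$ fills $Z_r$, inequality (3) gives
$$\mu-\lambda r^\alpha\le u\le\mu.\tag{6}$$
By (F1), $(\pi r^2\mu)'\ge2\pi r\theta$ a.e. Hence
$$r\mu'\ge2(\theta-\mu)\ge2(\theta-u)-2\lambda r^\alpha\qquad\text{a.e.}\tag{7}$$
Because $r^2\mu$ is nondecreasing, the singular part of the distributional derivative of $\mu$ is nonnegative. We may therefore integrate lower bounds for $\mu'$.

### Step 1. The mass ratio converges to an integer at a power rate

Since $\theta\ge u$, inequality (7) shows that
$$\mu(r)+\frac{2\lambda}{\alpha}r^\alpha\quad\text{is nondecreasing.}\tag{8}$$
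Thus $\mu$ has a finite limit $\Theta\ge0$ as $r\downarrow0$, and $u\to\Theta$ by (6). Put $Q=\lfloor\Theta\rfloor$. Inequality (2) with $q=Q$ can be written as
$$\theta^2-u^2\ge(u-Q)(Q+1-u).\tag{9}$$
If $\Theta>Q$, this gives $\liminf_{r\downarrow0}(\theta-u)>0$. Then (7) gives $\mu'\ge c/r$ near $0$ for some $c>0$, which is impossible since $\mu\ge0$. So $\Theta=Q$.

Fix $0<\beta<\min\{\alpha,1/Q\}$. We claim that $2(\theta-u)\ge\beta(u-Q)$ for all small good $r$. This is clear when $u\le Q$. If $u>Q$ and the claim fails, insert $\theta<u+\frac\beta2(u-Q)$ in (9) and divide by $u-Q$ to get
$$Q+1-u<\beta u+\frac{\beta^2}4(u-Q).$$
This is impossible for small $r$, since the left side tends to $1$ and the right side to $\beta Q<1$.

By the claim, (6) and (7),
$$r\mu'\ge\beta(\mu-Q)-(2+\beta)\lambda r^\alpha\qquad\text{for a.e. small }r.$$
So $r^{-\beta}(\mu-Q)+Cr^{\alpha-\beta}$ is nondecreasing near $0$ for a suitable $C$, and hence bounded above there. Together with (8), this gives
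$$-Cr^\alpha\le\mu(r)-Q\le Cr^\beta\qquad\text{for all small }r.\tag{10}$$

### Step 2. The radial projection has small mass

By (6) and (10), $\theta\ge u\ge Q-Cr^\alpha$. Using $1-t^2\le2(1-t)$, then (F1) and (10), we obtain
$$\begin{aligned}
\frac12\int_{B_r}\frac{|y^\perp|^2}{|y|^2}\,d\|T\|
&\le\int_{B_r}\Big(1-\frac{|y^\parallel|}{|y|}\Big)\,d\|T\|\\
&=\pi r^2\mu(r)-\int_0^r2\pi\rho\,\theta(\rho)\,d\rho\ \le\ Cr^{2+\beta}.
\end{aligned}$$
The difference in the last line is nonnegative, so we also have $\liminf_{r\downarrow0}\theta(r)\le Q$.

By the Cauchy–Schwarz inequality,
$$\int_{B_r\setminus B_{r/2}}\frac{|y^\perp|}{|y|^3}\,d\|T\|\le\frac4{r^2}\,\|T\|(B_r)^{1/2}\,(Cr^{2+\beta})^{1/2}\le Cr^{\beta/2}.$$
Summing over dyadic annuli gives
$$A(r):=\int_{B_r}\frac{|y^\perp|}{|y|^3}\,d\|T\|\le Cr^{\beta/2}.\tag{11}$$

The integrand in (11) is the Jacobian of $p(y)=y/|y|$ on the tangent plane of $T$. Therefore
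$$G_r:=\lim_{s\downarrow0}p_\#\big(T\llcorner(B_r\setminus B_s)\big)$$
exists as a limit in mass. It is a rectifiable current supported in $\partial B_1$, and $\mathbf M(G_r)\le A(r)$.

### Step 3. The limit

Put $X_r=T_r\llcorner B_1-G_r$. Since $p(y)=y/r$ on $\partial B_r$, for good $s<r$ we have
$$\partial(G_r-G_s)=p_\#\partial\big(T\llcorner(B_r\setminus B_s)\big)=Z_r-Z_s.$$
So the cycle $Z:=\partial X_r$ is the same for all small good $r$, and it is supported in $\partial B_1$. Our balls are open, so $r\mapsto X_r$ is weakly continuous from the left. Hence $\partial X_r=Z$ for every small $r$.

As $r\downarrow0$, we have $Z_r=Z+\partial G_r\to Z$. Therefore
$$\mathbf M(Z)\le2\pi\liminf_{r\downarrow0}\theta(r)\le2\pi Q.$$
By (F3), $X_r$ and $Z$ are integral. Put $W_r=\mathsf CX_r$. The cone formula (F2), applied to $X_r$, reads
$$\boxed{\,T_r\llcorner B_1-\mathsf CZ=G_r+\partial W_r.\,}\tag{12}$$
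The mass bound in (F2), applied to the two terms of $X_r$, gives
$$\mathbf M(W_r)\le\frac1{3r^3}\int_{B_r}|y^\perp|\,d\|T\|+\frac13\mathbf M(G_r)\le A(r).\tag{13}$$
Consequently, for all small $r$,
$$\mathcal F(T_r\llcorner B_1-\mathsf CZ)\le2A(r)\le Cr^{\beta/2}.$$

### Step 4. The limit is a minimizing union of planes

From $Z_r=Z+\partial G_r$ we get $\pi u(r)\le\operatorname{Fill}(Z)+A(r)$. Letting $r\downarrow0$ gives the first inequality in
$$\pi Q\le\operatorname{Fill}(Z)\le\mathbf M(\mathsf CZ)\le\tfrac12\mathbf M(Z)\le\pi Q.$$
So equality holds throughout. By the last assertion of Theorem 2, $\mathsf CZ=S\llcorner B_1$ with $S=\sum_jn_j[\![P_j]\!]$. The planes meet pairwise only at $0$, and the positive integers $n_j$ have sum $Q$.

The equality $\mathbf M(\mathsf CZ)=\operatorname{Fill}(Z)$ says that $S$ is area minimizing in $B_1$. By dilation, it is minimizing in every $B_R$. Finally, $T_r\llcorner B_R$ is the dilation by $R$ of $T_{Rr}\llcorner B_1$, so it converges to $S\llcorner B_R$. Thus $T_r\to S$ in $\mathbb R^N$. ∎

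## 5. Proof of Theorem 1(b)

We keep the notation of Section 4.

**A lower bound.** The monotonicity (8) now holds with the same constants at every centre $y$ near $0$. Since $T$ has integer multiplicity, its density is at least $1$ at $\|T\|$-a.e. point. So there is $\rho_0>0$ such that
$$\|T\|(B_\rho(y))\ge\pi\rho^2\Big(1-\frac{2\lambda}\alpha\rho^\alpha\Big)\ge2\rho^2$$
for all $\rho<\rho_0$ and $\|T\|$-a.e. $y\in B_{\rho_0}$. By approximation, this holds for every $y\in B_{\rho_0}\cap\operatorname{spt}T$. Taking $y=0$ shows that the integer $Q$ is positive.

Decrease $\rho_0$ so that $\Lambda\rho_0^\alpha\le1$, and let $r<\rho_0$. By (3) and scaling, the current $U=T_r$ satisfies
$$\operatorname{Fill}\big(\partial(U\llcorner B_\rho(y))\big)\ge\rho^2\qquad\text{for each }y\in B_1\cap\operatorname{spt}U\text{ and a.e. }\rho<1.\tag{14}$$
The same is true for $U=S$, since $S$ is a minimizing union of planes.

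**Distance between the supports.** Let $U$ be one of $T_r$ and $S$, and let $V$ be the other. Suppose that $y\in\operatorname{spt}U$ and $B_d(y)\subset B_1\setminus\operatorname{spt}V$.

Since $G_r$ is supported in $\partial B_1$, identity (12) gives $\partial W_r=\pm U$ in $B_d(y)$. For a.e. $\rho<d$, the slice $\langle W_r,y,\rho\rangle$ therefore has boundary $\mp\partial(U\llcorner B_\rho(y))$. By (14), its mass is at least $\rho^2$. Integrating in $\rho$ and using (F1), (13) and (11),
$$d^3/3\le\mathbf M(W_r)\le Cr^{\beta/2}.$$

Given a small $z\ne0$ in $\operatorname{spt}T$ or $\operatorname{spt}S$, apply this with $r=2|z|$, $y=z/r$ and $d=\operatorname{dist}(y,\operatorname{spt}V)$. This is allowed because $0\in\operatorname{spt}V$, so that $d\le|y|=1/2$. We obtain
$$\operatorname{dist}(z,\operatorname{spt}S)+\operatorname{dist}(z,\operatorname{spt}T)\le C|z|^{1+\beta/6}\tag{15}$$
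for all small $z\in\operatorname{spt}T\cup\operatorname{spt}S$.

If $z\in B_r\cap\operatorname{spt}T$, a nearest point of $\operatorname{spt}S$ is an orthogonal projection of $z$, so it lies in $B_r$. If $z\in B_r\cap\operatorname{spt}S$, apply (15) to $(1-Cr^{\beta/6})z$, with the same $C$. This gives a point of $B_r\cap\operatorname{spt}T$ within $2Cr^{1+\beta/6}$ of $z$. Rescaling proves the Hausdorff estimate.

**Decomposition.** Choose $\delta>0$ so that the closed cones
$$D_j=\{y:\operatorname{dist}(y,P_j)\le\delta|y|\}$$
meet pairwise only at $0$. By (15), there is a good radius $\bar r<\rho_0$ with $\overline B_{\bar r}\cap\operatorname{spt}T\subset\bigcup_jD_j$. Put $T^j=T\llcorner(D_j\cap B_{\bar r})$. Then $T\llcorner B_{\bar r}=\sum_jT^j$ and $\operatorname{spt}T^j\subset D_j$.

Near any point other than $0$, the current $T^j$ equals either $T\llcorner B_{\bar r}$ or zero. Hence
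$$E_j:=\partial T^j-\big(\partial(T\llcorner B_{\bar r})\big)\llcorner D_j$$
is supported in $\{0\}$. Let $\chi_\varepsilon$ be a cutoff function supported in $B_\varepsilon$, equal to $1$ near $0$, with $|d\chi_\varepsilon|\le2/\varepsilon$. For every test 1-form $\omega$ and small $\varepsilon$,
$$|E_j(\omega)|=|T^j(d(\chi_\varepsilon\omega))|\le C_\omega\,\varepsilon^{-1}\|T\|(B_\varepsilon)\longrightarrow0.$$
So $E_j=0$. Thus $T^j$ is integral and has no boundary in $B_{\bar r}$.

We have $\|T\|=\|T^j\|+\|T-T^j\|$ and $\|T+\partial W\|\le\|T^j+\partial W\|+\|T-T^j\|$. Therefore $T^j$ satisfies (1) wherever $T$ does. At points outside $\overline B_{\bar r}$ it is trivially almost minimizing.

Finally, $\sum_j(T^j)_{0,r}\to\sum_jn_j[\![P_j]\!]$, and the $j$-th terms on both sides are supported in $D_j$. Hence $(T^j)_{0,r}\to n_j[\![P_j]\!]$ in $\mathbb R^N\setminus\{0\}$. The convergence extends across $0$ because $\|T_r\|(B_\varepsilon)\le C\varepsilon^2$ for small $r$ and $\varepsilon$. In particular $0\in\operatorname{spt}T^j$, so $\operatorname{spt}T^i\cap\operatorname{spt}T^j=\{0\}$ for $i\ne j$. ∎

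## 6. Remarks

These remarks are not used in the proofs above.

**Remark 1 (White's inequality).** Inequality (2) with $q=Q$ is equivalent to
$$u-Q\le\frac{\theta+Q}{2Q+1}\,(\theta-Q).$$
We have $\mathbf M(\mathsf CZ)=\pi\theta$. Using this inequality when $\theta\ge Q$, and $u\le\theta$ otherwise, we get
$$\operatorname{Fill}(Z)-\pi Q\le\Big(1-\frac1{4Q+2}\Big)\big(\mathbf M(\mathsf CZ)-\pi Q\big)\qquad\text{whenever }\mathbf M(Z)\le2\pi Q+\pi.$$
This is the epiperimetric inequality of [W] and [DSS, Lemma 3.3], with an explicit constant and without the assumptions of flat and Hausdorff closeness.

**Remark 2 (sharpness).** Let $a,b>0$ with $a^2+b^2=1$. The holomorphic disc $z\mapsto(az^q,bz^{q+1})\in\mathbb C^2$, $|z|\le1$, is area minimizing by Wirtinger's inequality. Its boundary is a simple curve in $\partial B_1$ with
$$u=q+b^2,\qquad\theta^2=q^2+(2q+1)b^2.$$
So equality holds in (2). Multiples of a great circle give equality at integer values of $\theta$. Hence, for $N\ge4$, inequality (2) with $q=\lfloor\theta\rfloor$ is sharp at every length.

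**Remark 3 (uniformity is needed in part (b)).** In $\mathbb R^3$, let $T$ be the plane $\{y_3=0\}$ together with the disjoint spheres $\partial B_{4^{-k}}(2^{-k}e_3)$, $k\ge2$, all with multiplicity one. The spheres have mass $O(r^4)$ in $B_r$, so (1) holds at $0$ with $\alpha=2$. Near any other point, $T$ is zero or a smooth embedded surface, so (1) holds there with constants depending on the point.

The tangent cone at $0$ is the plane. However, $\operatorname{spt}T$ contains points of the positive $y_3$-axis arbitrarily close to $0$. So the rescaled supports do not converge to the plane in Hausdorff distance.
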